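\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vm}{\bm{m}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vk}{\bm{k}}
\newcommand{\vf}{\bm{f}}
\newcommand{\bfphi}{\bm{\varphi}}
\newcommand{\tvr}{\widetilde\varrho}
\newcommand{\tvm}{\widetilde{\bm m}}
\newcommand{\tS}{\widetilde S}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
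\newcommand{\D}{{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Eto}{\xrightarrow{E}}
\newcommand{\go}{\rightsquigarrow}

\begin{document}

\title{\bf Continuous dependence on the data for the Euler system of gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feireisl and Luk\'a\v cov\'a-Medvi\v dov\'a proposed a two-step and a one-step selection among the dissipative measure--valued solutions of the Euler system, and proved that both are Borel measurable in the data. We study their continuity for arbitrary finite energy data, vacuum included.
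\begin{itemize}
\item If the initial energy defect stays above an arbitrarily small positive constant, the whole solution set is continuous in the data, and the one-step selection turns weak convergence of the data into strong convergence of the solutions. Without an initial defect, the selected solutions are stable in the same sense once they have produced a fixed amount of entropy.
\item Under the same condition on the defect, the two-step selection is continuous generically, and at all data for which it selects a weak solution.
\item Unconditional continuity is false. Both selections are discontinuous even for bounded, strongly convergent data with zero defect.
\end{itemize}
\end{abstract}

{\small
\noindent{\bf 2020 Mathematics Subject Classification:} 35Q31, 35B30, 35D99

\medbreak
\noindent{\bf Keywords:} Euler system of gas dynamics, dissipative solution, selection criterion, continuous dependence, Mosco convergence

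\tableofcontents
}

\section{Introduction}

Let a polytropic gas fill a bounded domain $\Omega\subset R^d$, $d=1,2,3$, with smooth boundary and outer normal $\vn$. Its density $\vr$, momentum $\vm$ and energy $E$ obey the Euler system
\begin{align*}
\partial_t\vr+\Div\vm&=0,\qquad \vm\cdot\vn|_{\partial\Omega}=0,\\
\partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)+\Grad p&=0,\\
\partial_tE+\Div\Big((E+p)\frac{\vm}{\vr}\Big)&=0,
\end{align*}
and its entropy satisfies $\partial_tS+\Div(S\vm/\vr)\ge0$. For $d\ge2$ these conditions do not determine a weak solution, see \cite{FKKM}. One response is to pass to the \emph{dissipative measure--valued} (DMV) solutions \cite{BF,FLMS}, which exist globally and form a convex set, and to select one of them by a variational principle \cite{BFH,FJL,FL,KMW}. This restores existence and uniqueness. Our subject is Hadamard's third requirement, continuous dependence on the data.

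\subsection{Selection criteria}

The data are pairs $z=(U_0,\cE)$ consisting of a state $U_0=(\vr_0,\vm_0,S_0)$ and a total energy $\cE$, with non--negative \emph{energy defect} (turbulent energy)
\[
\cD(z)=\cE-\int_\Omega E(U_0)\dx.
\]
They form the space $X_D$, in which the states converge weakly. On the set $\cU[z]$ of dissipative solutions $W=(\vr,\vm,S)$ with data $z$, consider
\[
\cF_S(W)=\int_0^\infty\!\exp(-t)\int_\Omega S\dx\dt,\qquad
\cF_E(W)=\int_0^\infty\!\exp(-t)\int_\Omega E(W)\dx\dt.
\]
The two-step selection $\cU_{ES}(z)$ of Feireisl and Luk\'a\v cov\'a-Medvi\v dov\'a \cite{FL} minimises $\cF_E$ over the set $\cU_S[z]$ of maximisers of $\cF_S$. Their one-step selection, the maximal dissipative solution, is the member $\lambda=1$ of the family
\begin{equation}\label{sel}
\cU_\lambda(z)=\mathop{\rm argmin}_{\cU[z]}\Big(\frac{\lambda}{\Ov\vt}\,\cF_E-\cF_S\Big),\qquad
\Ov\vt=\frac{\cE}{c_v\int_\Omega\vr_0\dx},\qquad 0<\lambda\le1.
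\end{equation}
We shall see that $\cU_\lambda\to\cU_{ES}$ as $\lambda\to0$, and we put $\cU_0=\cU_{ES}$. As $\Ov\vt$ is a constant of motion and the weight is exponential, each $\cU_\lambda$ defines a semigroup.

The main theorems of \cite{FL} state that $\cU_S$, $\cU_{ES}$ and $\cU_1$ are Borel measurable. Lusin's theorem then gives continuity after removal of a set of small measure, but it does not identify that set. The later work \cite{F1} also relies on measurability; see \cite{F2} for a survey. For incompressible fluids and other solution concepts, continuous dependence in weak topologies was studied by Lasarzik \cite{La1,La2}. We know of no corresponding result for the selections of \cite{FL}.

\subsection{Main objectives}

Let $X_\delta=\{\cD\ge\delta\}$ for $\delta>0$, and $X_0=\{\cD=0\}$. We prove the following for every adiabatic exponent $\gamma>1$.

\begin{itemize}
\item {\bf Stability of the solution set.} If $z_n\to z$ in $X_\delta$, then \emph{every} solution with data $z$ is a strong limit of solutions with data $z_n$, see Theorem \ref{T1}.

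\item {\bf Continuous dependence.} For $0<\lambda\le1$, the selection $\cU_\lambda$ is continuous from $X_\delta$ to the strong topology. For general data, produced entropy can replace the initial defect, see Theorem \ref{T2}. On $X_0$, the selection $\cU_\lambda$ is generically continuous, see Corollary \ref{C1}.

\item {\bf The two-step selection.} On $X_\delta$, the maximal value of $\cF_S$ is continuous. The selection $\cU_{ES}$ is continuous there generically, and wherever it is a weak solution, see Theorem \ref{T3}. For all data, its energy defect is integrable in time, see Proposition \ref{Pdef}.

\item {\bf Sharpness.} No selection is continuous from $X_D$ to the strong topology. None of the selections $\cU_\lambda$, $0\le\lambda\le1$, is continuous on $X_0$, even from the strong to the weak topology, see Theorem \ref{T4}.
\end{itemize}

Limits of solutions are known to be solutions. The difficulty lies in the converse, which we treat as a control problem with the turbulent energy as the only resource. We first remove all oscillations and concentrations from the data in a vanishing time. We then reverse the velocity of a fraction of the gas, as in Loschmidt's thought experiment, and obtain an \emph{exact} copy of the limit data with a fixed positive weight. The last step is iterated in the manner of Doeblin's coupling.

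\section{Dissipative measure--valued (DMV) solutions}

As in \cite{BFH,FL}, we fix $\underline s\in R$ and consider only $S\ge\underline s\vr$. Replacing $S$ by $S-\underline s\vr$ does not affect the selections. We may therefore work on the convex cone
\[
\mathcal O=\{U=(\vr,\vm,S)\ |\ \vr>0,\ S\ge0\}\cup\{0\},
\]
with
\[
p=p_0\vr^\gamma\exp\Big(\frac{S}{c_v\vr}\Big),\qquad E=\frac{|\vm|^2}{2\vr}+c_vp,\qquad c_v=\frac1{\gamma-1},\qquad p_0=\exp(\underline s/c_v).
\]
All nonlinear expressions are set to zero at $U=0$, and $E=\infty$ outside $\mathcal O$. Then $E$ is convex and l.s.c., and it is strictly convex on $\mathcal O$. With $q=\frac{2\gamma}{\gamma+1}$, we have on $\mathcal O$
\begin{gather}
\vr^\gamma+S^\gamma+(S^2/\vr)^\gamma+|\vm|^q+|S\vm/\vr|^q\le CE(U),\label{e1}\\
E(aU)\le\max\{a,a^\gamma\}E(U)\quad\mbox{for }a\ge0,\label{e2}\\
E(\vr,\vm,S)-E(\vr,\vm,S')\ge C^{-1}(S-S')^\gamma\quad\mbox{for }0\le S'\le S.\label{e3}
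\end{gather}
A \emph{state} is a measurable $U:\Omega\to\mathcal O$ with $\sE(U)=\int_\Omega E(U)\dx<\infty$. We write $\sM(U)=\int_\Omega\vr\dx$ and $\sS(U)=\int_\Omega S\dx$. By \eqref{e1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e4}
\|U\|_{L^1}^2\le C\,\sM(U)\big(1+\sE(U)\big).
\end{equation}

\subsection{DMV solutions}

\begin{Definition}[{\bf DMV solution}]\label{D1}
A DMV solution, briefly a \emph{flow}, of duration $T$ and energy at most $e$, from a state $U_0$ to a state $U_T$, consists of a weakly measurable family $\cV_{t,x}$ of probability measures on $\mathcal O$ and a positive semi-definite measure $\fC\in L^\infty_{{\rm weak}-(*)}(0,T;\mathcal M^+(\Ov\Omega;R^{d\times d}_{\rm sym}))$ with the following properties. Denote by $\langle\cdot\rangle$ the $\cV_{t,x}$-average in the variable $\widetilde U=(\tvr,\tvm,\tS)$, and put
\[
(\vr,\vm,S)=\langle\widetilde U\rangle,\qquad
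\mathbb F=\Big\langle\frac{\tvm\otimes\tvm}{\tvr}+p\,\I\Big\rangle\dx+\fC,\qquad
\bm j=\Big\langle\tS\frac{\tvm}{\tvr}\Big\rangle.
\]
Then
\begin{align}
\Big[\int_\Omega\vr\varphi\dx\Big]_0^T&=\int_0^T\!\!\int_\Omega(\vr\partial_t\varphi+\vm\cdot\Grad\varphi)\dx\dt,\label{d1}\\
\Big[\int_\Omega\vm\cdot\bfphi\dx\Big]_0^T&=\int_0^T\Big(\int_\Omega\vm\cdot\partial_t\bfphi\dx+\int_{\Ov\Omega}\Grad\bfphi:\D\mathbb F\Big)\dt,\label{d2}\\
\Big[\int_\Omega S\psi\dx\Big]_0^T&\ge\int_0^T\!\!\int_\Omega(S\partial_t\psi+\bm j\cdot\Grad\psi)\dx\dt\label{d3}
\end{align}
for all $\varphi,\bfphi,\psi$ of class $C^1([0,T]\times\Ov\Omega)$ with $\bfphi\cdot\vn|_{\partial\Omega}=0$ and $\psi\ge0$, where the brackets are evaluated with $U_T$ and $U_0$. Moreover,
\begin{equation}\label{d4}
\int_\Omega\langle E\rangle\dx+r\int_{\Ov\Omega}\D\,{\rm trace}[\fC(t)]\le e\quad\mbox{for a.a. }t.
\end{equation}
Here $0<r\le\min\{\frac12,\frac{c_v}d\}$ is fixed. The flow is \emph{reversible} if \eqref{d3} is an equality. If $T=\infty$, the test functions have compact support and there is no terminal state.
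\end{Definition}

We set
\[
X_D=\{(U,\cE)\ |\ U\mbox{ is a state},\ \sM(U)>0,\ \sE(U)\le\cE\},
\]
with the topology of $W^{-\ell,2}(\Omega;R^{d+2})\times R$, $\ell>d$. This is a Polish space. Convergence in it means that $\cE_n\to\cE$ and $U_n\wto U$ weakly in $L^q$. The defect $\cD$ is u.s.c. The set $\cU[U_0,\cE]$ consists of the \emph{dissipative solutions} $W=\langle\widetilde U\rangle$ given by the flows from $U_0$ with $T=\infty$ and $e=\cE$. It is a subset of $L^q_\omega=L^q((0,\infty)\times\Omega;R^{d+2})$ with the measure $\D\omega=\exp(-t)\dt\dx$.

\begin{Remark}
As in \cite{BFH,F1}, the bound in \eqref{d4} is the total energy. The formula printed in \cite[Definition 2.1]{FL} contains $\sE(U_0)$ as an intermediate term, but the concatenation and semigroup arguments of \cite{FL} use \eqref{d4}. The constant printed there equals $\frac12$, which we allow if $\gamma\le1+2/d$. For larger $\gamma$, the condition $r\le c_v/d$ is what accommodates pressure concentrations in the limit passage.
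\end{Remark}

We use the following known facts, see \cite[Section 3]{BFH}, \cite[Chapter 5]{FLMS} and \cite[Section 2]{FL}.
\begin{enumerate}
\item {\bf Existence.} $\cU[z]\neq\emptyset$ for every $z\in X_D$.
\item {\bf Weak sequential stability.} If $z_n\to z$ in $X_D$ and $W_n\in\cU[z_n]$, then a subsequence converges weakly in $L^q_\omega$ to an element of $\cU[z]$.
\item {\bf Instantaneous values.} Each $W\in\cU[U_0,\cE]$ has a weak left limit $W(t)$ at every $t>0$; we put $W(0)=U_0$. The underlying flow restricts to a flow from $U_0$ to $W(t)$. Moreover, $(W(t),\cE)\in X_D$ and $W(t+\cdot)\in\cU[W(t),\cE]$.
\end{enumerate}

Four operations are immediate from Definition \ref{D1}.
\begin{itemize}
\item Flows can be concatenated.
\item Flows of equal duration can be \emph{mixed}. A convex combination of the pairs $(\cV,\fC)$ is a flow, and its end states and energy bound are the corresponding combinations.
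\item We may decrease the entropy of the initial state and increase that of the terminal state.
\item Let $U^*=(\vr,-\vm,S)$. A reversible flow from $U$ to $V$, read backwards in time, gives a reversible flow from $V^*$ to $U^*$.
\end{itemize}

\subsection{Convergence in energy}

We write $U_n\Eto U$ if $U_n\to U$ in $L^q$ and $E(U_n)\to E(U)$ in $L^1$. We use this notation, and the next lemma, both for states and for solutions, in the latter case with the measure $\omega$. Part (a) is a standard consequence of strict convexity, cf.\ Visintin \cite{Vi}.

\begin{Lemma}\label{LE}
Each of the following conditions implies $U_n\Eto U$.
\begin{itemize}
\item[(a)] $U_n\wto U$ and $\limsup\sE(U_n)\le\sE(U)$.
\item[(b)] $U_n\to U$ in measure and $E(U_n)\le g_n$, where $g_n\to g$ in $L^1$ and $g=0$ on $\{U=0\}$.
\end{itemize}
Convergence in energy is preserved by sums, by positive multiples, and by multiplication of the momentum by a constant.
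\end{Lemma}

\begin{proof}
In case (a), a Young measure generated by $U_n$ gives equality in Jensen's inequality for $E$. It is therefore a Dirac mass, and $U_n\to U$ in measure. By lower semi-continuity and dominated convergence, $(E(U)-E(U_n))^+\to0$ in $L^1$. The hypothesis then gives $E(U_n)\to E(U)$ in $L^1$. In case (b), $E(U_n)\to E(U)$ in measure, hence in $L^1$. In both cases, $U_n\to U$ in $L^q$ by \eqref{e1} and Vitali's theorem. The last assertion follows from (b), \eqref{e2} and convexity.
\end{proof}

\subsection{Reversible solutions}

\begin{Lemma}\label{LR}
For every $(\vr,\vm,S)\in\cU[z]$ there is a reversible $(\vr,\vm,S')\in\cU[z]$ with $S'\le S$.
\end{Lemma}

\begin{proof}
Extend $(S,\bm j)$ by $(S_0,0)$ for $t<0$, and by zero for $x\notin\Omega$. Then $\partial_tS+\Div\bm j\ge0$ in $R^{1+d}$. Let $(S_\ep-\ep,\bm j_\ep)$ be a mollification of $(S,\bm j)$ at scale $\ep$. Solve
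\[
\partial_tZ_\ep+\Div(Z_\ep\bm j_\ep/S_\ep)=0,\qquad Z_\ep=S_\ep\ \mbox{ for }t\le-\ep.
\]
By comparison, $f_\ep=Z_\ep/S_\ep\in[0,1]$. Let $f$ be a weak-(*) cluster point of $f_\ep$. Since $(S_\ep,\bm j_\ep)\to(S,\bm j)$ in $L^1_{\rm loc}$, we get $\partial_t(fS)+\Div(f\bm j)=0$, with $f=1$ for $t<0$.

Replace $\cV_{t,x}$ by its image under $\tS\mapsto f(t,x)\tS$. The mean pressure drops by some $\pi\ge0$, and we add $\pi\I\dx$ to $\fC$. Then $\mathbb F$ is unchanged, and the left-hand side of \eqref{d4} changes by $(rd-c_v)\int_\Omega\pi\dx\le0$.
\end{proof}

Thus every state $U$ starts a reversible flow of any duration with energy at most $\sE(U)$. We call it a \emph{free flow} and denote its terminal state by $U^+$.

For sequences of states, we write
\[
A_n\go B_n\quad\mbox{\emph{at level} }e
\]
if, for large $n$, there are flows from $A_n$ to $B_n$ with durations tending to zero and energy at most $e+o(1)$. This relation is transitive. If the flows are reversible, then $B_n-A_n\wto0$, because their fluxes are bounded. In particular, by Lemma \ref{LE}(a), free flows of vanishing duration satisfy
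\begin{equation}\label{free}
A_n\Eto U\quad\Longrightarrow\quad A_n^+\Eto U.
\end{equation}

\section{Small clouds of gas}

We show that a state of small mass can be dissolved, or created, in a short time. Let $\Xi=(1,0,0)$. In this section the constants $C$ depend only on $\Omega$, $\gamma$, $p_0$ and $r$.

\subsection{Forces as stresses}

Let $\mathcal K$ be the space of infinitesimal rigid motions tangent to $\partial\Omega$. A \emph{forced flow} is defined as a flow, with $\int_0^T\!\int_{\Ov\Omega}\bfphi\cdot\D\vf\dt$ added to the right-hand side of \eqref{d2}. The use of the Hahn--Banach theorem to produce defect measures follows Eiter and Lasarzik \cite{EL}.

\begin{Lemma}\label{LF}
Let $(\cV,\fC)$ be a forced flow with energy at most $e$. Suppose that $\|\vf(t)\|_{\mathcal M(\Ov\Omega)}\le F$ and $\int\vk\cdot\D\vf(t)=0$ for all $\vk\in\mathcal K$ and a.a.\ $t$. Then $(\cV,\fC+\fC')$ is a flow with energy at most $e+CF$ for a suitable $\fC'$.
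\end{Lemma}

\begin{proof}
For a continuous symmetric matrix field $\mathbb A$ on $\Ov\Omega$, let $L(\mathbb A)$ be the least $L\ge0$ with $\mathbb A\le L\I$. Let $\bfphi\in C^1(\Ov\Omega;R^d)$ be tangent to $\partial\Omega$, with symmetric gradient $\mathbb D\bfphi$, and put $L=L(\mathbb D\bfphi)$. We claim that
\begin{equation}\label{korn}
\inf_{\vk\in\mathcal K}\|\bfphi-\vk\|_{L^\infty}\le CL.
\end{equation}
The field $L\I-\mathbb D\bfphi$ is positive semi-definite, and its trace has integral $dL|\Omega|$. Hence $\|\mathbb D\bfphi\|_{L^1}\le CL$. The Korn--Poincar\'e and trace inequalities in $L^1$ \cite[Chapter II]{Te} provide a rigid motion $\bm r$ with
\[
\|\bfphi-\bm r\|_{L^1(\Omega)}+\|\bfphi-\bm r\|_{L^1(\partial\Omega)}\le C\|\mathbb D\bfphi\|_{L^1(\Omega)}.
\]
So $\|\bm r\cdot\vn\|_{L^1(\partial\Omega)}\le CL$, and ${\rm dist}(\bm r,\mathcal K)\le CL$ by finite dimensionality. After subtracting an element of $\mathcal K$, we may assume $\|\bfphi\|_{L^1}\le CL$.

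If the segment $[y,x]$ lies in $\Ov\Omega$, then
\begin{equation}\label{mon}
(\bfphi(x)-\bfphi(y))\cdot(x-y)\le L|x-y|^2.
\end{equation}
For $x\in\partial\Omega$, take an interior ball of fixed radius touching $\partial\Omega$ at $x$. As $\bfphi(x)$ is tangent, $\bfphi(x)\cdot(x-y)\ge0$ on a half of this ball. Integrating \eqref{mon} over that half gives $|\bfphi(x)|\le CL$. For $x\in\Omega$, let $y$ be the first boundary point on the ray from $x$ in the direction $-\bfphi(x)$. Then \eqref{mon} gives $|\bfphi(x)|\le|\bfphi(y)|+CL$. This proves \eqref{korn}.

By \eqref{korn}, the linear form $\mathbb D\bfphi\mapsto\int_0^T\!\int\bfphi\cdot\D\vf\dt$ is well defined on the symmetric gradients of test functions. It is dominated by the sublinear functional $CF\int_0^TL(\mathbb A(t))\dt$. Let $\fC'$ be a Hahn--Banach extension to $L^1(0,T;C(\Ov\Omega;R^{d\times d}_{\rm sym}))$. It is non--positive on fields $\mathbb A\le0$, and its norm is at most $CF$. Hence $\fC'\ge0$ and $\|\fC'(t)\|_{\mathcal M}\le CF$ for a.a.\ $t$.
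\end{proof}

\subsection{Spreading a cloud}

Without a boundary, we could smooth a solution by averaging its Galilean transforms. The next proof adapts this idea to $\Omega$ by reflection.

\begin{Lemma}\label{LS}
Let $\sE(H_n)\le h+o(1)$, $\tau_n\to0$, $\ep_n\to0$ and $\tau_n^{-d}\sM(H_n)^{1/2}=o(\ep_n)$. Then there are reversible flows of duration $\tau_n$ and energy at most $Ch+o(1)$ from $H_n+\ep_n\Xi$ to states $Y_n$ with
\[
\|Y_n-\ep_n\Xi\|_{L^\infty}=o(\ep_n).
\]
\end{Lemma}

\begin{proof}
We drop the index $n$.

\emph{1. Random maps.} Let $\mathsf R$ be the reflection along the normals in a tubular neighbourhood $\mathcal N$ of $\partial\Omega$. It is a smooth involution, with $\nabla\mathsf R=\I-2\vn\otimes\vn$ on $\partial\Omega$. Let $\Pi$ be the identity on $\Ov\Omega$ and $\mathsf R$ on $\mathcal N\setminus\Ov\Omega$. Fix $\zeta\in C_c^\infty(\mathcal N;[0,1])$ equal to $1$ near $\partial\Omega$. For independent $\vv,\vv'$ uniformly distributed in the unit ball, put
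\[
\Phi_1(t,x)=x+t\vv,\qquad\Phi_2(t,x)=\zeta(x)\mathsf R(\mathsf Rx+t\vv)+(1-\zeta(x))(x+t\vv').
\]
Let $\Phi$ be $\Phi_1$ or $\Phi_2$, chosen independently with probability $\frac12$, and let $\Psi=\Pi\circ\Phi$. For small $t$, the map $\Phi(t,\cdot)$ is a diffeomorphism close to the identity. Moreover, $\Phi(0,x)=x$ and $\Ex\,\partial_t\Phi(0,x)=0$.

For fixed $t>0$ and $x$, the laws of $\Phi(t,x)$ and $\Psi(t,x)$ have densities bounded by $Ct^{-d}$. For $\Phi_2$, this follows by conditioning on $\vv'$ if $\zeta(x)\ge\frac12$, and on $\vv$ otherwise. Near $\partial\Omega$ we have $\Pi\Phi_2(t,x)=\Pi\Phi_1(t,\mathsf Rx)$. Hence, for any vector field $\bfphi$,
\begin{equation}\label{sym}
\Ex\big[\bfphi(\Psi)\cdot(\Grad\Psi)\vn\big]=0\quad\mbox{on }\partial\Omega.
\end{equation}

\emph{2. The image of a free flow.} Let $J=|\det\Grad\Psi|$. The matrices $\Grad\Psi$ and their inverses are bounded. So there is a constant $0<a<1$ with
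\begin{equation}\label{dil}
(2a/J)^{\gamma-1}\I\le\Grad\Psi\,\Grad\Psi^T.
\end{equation}
Take a free flow $(\cV,\fC)$ from $2H/a$. Write $\partial_0=\partial_t$, and let $(T^{ij})_{i,j=0}^d$ be the symmetric tensor with blocks $\vr\dx$, $\vm\dx$, $\mathbb F$.

Given test functions $\varphi$ and $\bfphi$, set
\[
\alpha=\Ex[\varphi(t,\Psi)],\qquad\beta_j=\Ex[\partial_j\Psi\cdot\bfphi(t,\Psi)]=\Ex[\partial_j\Phi\cdot\widehat{\bfphi}(t,\Phi)],\qquad\widehat{\bfphi}=\nabla\Pi^T\bfphi(t,\Pi).
\]
Since $\bfphi\cdot\vn=0$, the field $\widehat{\bfphi}$ is continuous across $\partial\Omega$, hence Lipschitz. Thus $\alpha$ and $\beta_j$ are Lipschitz. For fixed $t>0$ and $x$, the event $\Phi(t,x)\in\partial\Omega$ is null. By dominated convergence, $\alpha$ and $\beta_j$ are therefore $C^1$ for $t>0$ and can be differentiated under $\Ex$. At $t=0$ we have $\alpha=\varphi$ and $(\beta_j)=(0,\bfphi)$. By \eqref{sym}, the field $(\beta_1,\dots,\beta_d)$ is tangent to $\partial\Omega$.

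We test the mass and entropy equations by $\alpha$, and the mass and momentum equations by $(\beta_j)_{j=0}^d$. We do so on $[\sigma,\tau]$ and let $\sigma\to0$. Summing over repeated indices, we find that
\begin{gather*}
(\vr',\vm',S')=a\,\Ex\Psi_\#\big(\vr,\ \partial_j\Psi\,T^{0j},\ S\big),\qquad
\bm j'=a\,\Ex\Psi_\#\big(S\partial_t\Psi+\Grad\Psi\,\bm j\big),\\
\mathbb F'=a\,\Ex\Psi_\#\big(\partial_i\Psi\otimes\partial_j\Psi\,T^{ij}\big),\qquad
\vf=a\,\Ex\Psi_\#\big(\partial_i\partial_j\Psi\,T^{ij}\big)
\end{gather*}
satisfy \eqref{d1}--\eqref{d3} with initial state $2H$, force $\vf$, and equality in \eqref{d3}. Here $\Psi_\#$ is the push-forward of measures, and the derivatives of $\Psi$ are the pointwise ones.

It remains to exhibit $\cV'$ and $\fC'$. The map $\Psi(t,\cdot)$ is injective on each of the two sheets $\{\Phi\in\Omega\}$ and $\{\Phi\notin\Ov\Omega\}$. For each sheet, place at $\Psi(t,x)$ the image of $\cV_{t,x}$ under
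\[
\widetilde U\mapsto\frac{2a}J\big(\tvr,\ \tvr\,\partial_t\Psi+\Grad\Psi\,\tvm,\ \tS\big),
\]
and place $\delta_0$ at the points not covered. Let $\cV'$ be the expectation of the arithmetic mean of these two measures. By a change of variables, $\cV'$ has mean $(\vr',\vm',S')$ and entropy flux $\bm j'$. It gives the momentum flux $\mathbb F'$ if we take
\[
\fC'=a\,\Ex\Psi_\#\Big(\Grad\Psi\big(\langle p\rangle\I\dx+\fC\big)\Grad\Psi^T-(2a/J)^{\gamma-1}\langle p\rangle\I\dx\Big),
\]
which is positive semi-definite by \eqref{dil}. We have obtained a reversible forced flow. Its energy and $\|\vf(t)\|_{\mathcal M}$ are at most $C(\sE(H)+\sM(H))$. By \eqref{e4} and the bound on the law of $\Psi$,
\begin{equation}\label{small}
\sup_t\|\vm'(t)\|_{L^1}+\|(\vr',\vm',S')(\tau)\|_{L^\infty}=O\big(\tau^{-d}\sM(H)^{1/2}\big)=o(\ep).
\end{equation}

\emph{3. Compensation of the torque.} Define $\vk(t)\in\mathcal K$ by
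\[
2\ep\int_\Omega\vk(t)\cdot\bm l\dx=-\int_0^t\!\!\int\bm l\cdot\D\vf\,\D s=\int_\Omega(\vm'(0)-\vm'(t))\cdot\bm l\dx\quad\mbox{for all }\bm l\in\mathcal K.
\]
Then $\vk(0)=0$ and $\ep\|\partial_t\vk\|_{L^\infty}\le C\|\vf\|_{\mathcal M}$. By \eqref{small}, $\vk=o(1)$ uniformly. The states $2\ep(1,\vk,0)$ form a reversible forced flow with force $2\ep(\partial_t\vk-\frac12\Grad|\vk|^2)$. Mix it, with equal weights, with the forced flow of part 2. The total force annihilates $\mathcal K$, because gradients do. Lemma \ref{LF} and \eqref{small} complete the proof.
\end{proof}

\subsection{Dissolution and creation}

\begin{Lemma}\label{LB}
Let $G\subset\Omega$, $|G|>0$, and $0<\ep,\tau\le1$. There is a reversible flow of duration $\tau$ and energy at most $C\ep/(\tau^2|G|)$ from $\ep\one_G\Xi$ to $\ep g\,\Xi$, where $g=|G|/|\Omega|$.
\end{Lemma}

\begin{proof}
Solve $\Delta\phi=\one_G-g$, $\Grad\phi\cdot\vn=0$, $\int_\Omega\phi\dx=0$. By elliptic regularity, $\|\phi\|_{C^1}\le C$. Let $\chi(t)=\sin^2(\pi t/2\tau)$, and put
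\[
\vr=\ep\big((1-\chi)\one_G+\chi g\big),\qquad\vm=\ep\chi'\Grad\phi,\qquad S=0,\qquad\mathbb F=(P-\ep\chi''\phi)\I\dx.
\]
The field equations hold for any constant $P$. Since $\chi'^2\le\pi^2\chi/\tau^2$, we have $|\vm|^2/\vr+p+\ep|\chi''\phi|\le C\ep/(\tau^2g)$. Take $P$ equal to this bound and $\cV=\delta_{(\vr,\vm,0)}$. Then $\fC\ge0$.
\end{proof}

\begin{Proposition}\label{PC}
Let $\sM(H_n)\to0$ and $\sE(H_n)\le h+o(1)$. Let $G_n\subset\Omega$ satisfy $\liminf|G_n|>0$. Each of the following relations holds at level $Ch$ for suitable $\ep_n\to0$ and suitable states $N_n$ with $\sE(N_n)\to0$:
\begin{itemize}
\item[(a)] $H_n+\ep_n\one_{G_n}\Xi\go N_n$, by reversible flows;
\item[(b)] $\ep_n\one_{G_n}\Xi\go H_n+N_n$.
\end{itemize}
\end{Proposition}

\begin{proof}
Choose $\tau_n\to0$ with $\tau_n^{-d-3}\sM(H_n)^{1/2}\to0$. Put $\ep_n=\tau_n^3$ and $\ep_n'=\ep_n|G_n|/|\Omega|$. The corresponding flows of Lemma \ref{LB} have energy $o(1)$.

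(a) Mix, with equal weights, a free flow from $2H_n$ and the flow of Lemma \ref{LB} from $2\ep_n\one_{G_n}\Xi$. This leads to $\frac12(2H_n)^++\ep_n'\Xi$. Now apply Lemma \ref{LS}, and take $N_n=Y_n$.

(b) Write $H_n=(\vr_n,\vm_n,S_n)$. Apply Lemma \ref{LS} to $2(\vr_n,-\vm_n,0)$ and $\ep_n'$. Total entropy is conserved, so $Y_n$ has zero entropy. Hence $Z_n=2\ep_n'\Xi-Y_n^*$ is a state for large $n$, and $\sE(Z_n)\to0$. By Lemma \ref{LB} and time reversal,
\[
\ep_n\one_{G_n}\Xi\ \go\ \ep_n'\Xi=\tfrac12Y_n^*+\tfrac12Z_n\ \go\ (\vr_n,\vm_n,0)+N_n,\qquad N_n=\tfrac12\ep_n'\Xi+\tfrac12Z_n^+.
\]
Finally, increase the terminal entropy by $S_n$.
\end{proof}

\section{Stability of the solution set}

\subsection{Step 1 -- from weak to strong convergence}

Bounded oscillations are removed by free transport, through an elementary form of velocity averaging, cf.\ \cite{GLPS}.

\begin{Lemma}\label{LO}
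Let $B_n=(\vr_n,\vm_n,S_n)\wto B$ be states supported in a fixed compact subset of $\Omega$, with $\vr_n\le K$ and $|\vm_n|+S_n\le K\vr_n$. Then, along a subsequence, $B_n\go B_n'$ by reversible flows at some finite level, where $B_n'\Eto B$.
\end{Lemma}

\begin{proof}
Let $\xi$ be a smooth even probability density supported in the unit ball. Put
\[
F_n(x,\vv)=(\vr_n,\vr_n\vv,S_n)(x)\ \xi\big(\vv-\vm_n(x)/\vr_n(x)\big).
\]
These functions vanish for $\vv$ outside the ball $\mathcal B$ of radius $K+1$. They are uniformly bounded and uniformly Lipschitz in $\vv$. For each $\vv\in\mathcal B$, the translating state $|\mathcal B|F_n(x-t\vv,\vv)$ stays inside $\Omega$ for a fixed time. Its pressure is bounded by a constant $P$, so it is a reversible flow with $\fC=(P-p)\I\dx$. Averaging over $\vv\in\mathcal B$, we get reversible flows of bounded energy from $B_n$ to
\[
B_n(t,x)=\int F_n(x-t\vv,\vv)\,\D\vv=t^{-d}\int F_n\Big(y,\frac{x-y}t\Big)\D y.
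\]
Pass to a subsequence with $F_n\to F$ weakly-(*). For fixed $t>0$, the functions $B_n(t,\cdot)$ are uniformly Lipschitz. They therefore converge uniformly to $\int F(x-t\vv,\vv)\,\D\vv$, which tends to $B$ in $L^1$ as $t\to0$. Hence $B_n'=B_n(\tau_n)\to B$ in $L^1$ if $\tau_n\to0$ slowly. As $E(B_n')$ is bounded by a fixed multiple of the density of $B_n'$, Lemma \ref{LE}(b) applies.
\end{proof}

\begin{Proposition}\label{PH}
Let $A_n\wto U$, $\sM(U)>0$ and $\limsup\sE(A_n)<e$. Then, along a subsequence, $A_n\go A_n'$ at level $e$, where $A_n'\Eto U$.
\end{Proposition}

\begin{proof}
Consider all sequences $A_n'\wto U$, indexed by infinite sets of integers, such that $A_n\go A_n'$ at level $e$. Let $e_*$ be the infimum of $\liminf\sE(A_n')$ over them. Free flows show that $e_*<e$. A diagonal choice gives such a sequence with $\sE(A_n')\to e_*$. We rename it $A_n=(\vr_n,\vm_n,S_n)$. By transitivity, no subsequence of it can be led, by reversible flows at level $e$, to states with limit energy below $e_*$. By Lemma \ref{LE}(a), it suffices to show that $e_*\le\sE(U)$.

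\emph{1. There are no concentrations.} We claim that, along any subsequence,
\begin{equation}\label{noc}
\int_{Z_n}\vr_n\dx\to0\quad\Longrightarrow\quad\int_{Z_n}E(A_n)\dx\to0.
\end{equation}
Suppose instead that the second integral tends to $\kappa>0$. Since $\vr_n$ is equi-integrable and $\sM(U)>0$, there are a constant $K$ and sets $G_n\subset\Omega\setminus Z_n$ with $\liminf|G_n|>0$ on which $\vr_n\ge1/K$ and $|A_n|\le K$. Fix $\Lambda>1$ with $\Lambda\kappa>(\gamma-1)e_*$. Apply Proposition \ref{PC}(a) to $H_n=\Lambda A_n\one_{Z_n}$. For $0<b<1/\Lambda$, write
\[
A_n=b\big(H_n+\ep_n\one_{G_n}\Xi\big)+(1-b)V_n.
\]
For large $n$, $V_n$ is a state. By \eqref{e2},
\[
\limsup\,(1-b)\sE(V_n)\le(1-b)^{1-\gamma}(e_*-b\Lambda\kappa)=:e_b.
\]
Hence $A_n\go bN_n+(1-b)V_n^+$ by reversible flows at level $e_b+Cb\Lambda^\gamma\kappa$. The terminal states have limit energy at most $e_b$. For small $b$, we have $e_b<e_*$ and the level is below $e$. This contradiction proves \eqref{noc}.

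\emph{2. There are no oscillations.} For $K=1,2,\dots$, let $B_{n,K}$ equal $A_n$ on the set
\[
\{{\rm dist}(x,\partial\Omega)\ge1/K,\ \vr_n\le K,\ |\vm_n|+S_n\le K\vr_n\}
\]
and zero elsewhere. Then $\sup_n\sM(A_n-B_{n,K})\to0$ as $K\to\infty$. By \eqref{noc},
\[
\eta_K=\limsup_{n\to\infty}\sE(A_n-B_{n,K})\to0.
\]
Also by \eqref{noc}, the functions $E(A_n)$ are equi-integrable. Along a subsequence, $E(A_n)\wto\Ov E$ in $L^1$, and $B_{n,K}\wto B_K$ for every $K$. By \eqref{e4}, $B_K\to U$ in $L^1$. By convexity, $E(B_K)\le\Ov E$, and $B_K=0$ where $U=0$. So $\sE(B_K)\to\sE(U)$ by Lemma \ref{LE}(b).

Suppose $\sE(U)<e_*$. Choose first $b>0$ small and then $K$ large, so that
\[
e'=(1-b)^{1-\gamma}\sE(B_K)+b^{1-\gamma}\eta_K<e_*.
\]
Mix the flows of Lemma \ref{LO} from $B_{n,K}/(1-b)$ with free flows from $(A_n-B_{n,K})/b$, using the weights $1-b$ and $b$. This leads from $A_n$, at some finite level, to states with limit energy at most $e'$. Now mix these flows, with a small weight, with free flows from $A_n$. The level falls below $e$, and the limit energy remains below $e_*$. This is again a contradiction.
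\end{proof}

\subsection{Step 2 -- an exact copy of the limit state}

\begin{Proposition}\label{PE}
Let $\sM(U)>0$ and $\sE(U)<e$. There is $c\in(0,1)$, depending only on $U$ and $e$, such that every sequence $A_n\Eto U$ satisfies
\[
A_n\go cU+(1-c)A_n'\quad\mbox{at level }e,\qquad\mbox{where }A_n'\Eto U.
\]
\end{Proposition}

\begin{proof}
Write $U=(\vr,\vm,S)$. For $0<c<\frac13$, the function $V=(U-2cU^*)/(1-3c)$ is a state, and $\sE(V)\to\sE(U)$ as $c\to0$. Fix $c$ so that
\begin{equation}\label{lev}
10c\,\sE(U)+(1-3c)\sE(V)<e.
\end{equation}

\emph{1. Splitting.} Let $\Omega_K=\{\vr\ge1/K,\ |U|\le K\}$, and fix $K_0$ with $|\Omega_{K_0}|>0$. Choose $\eta_n\to0$ with $|\{|A_n-U|>\eta_n\}|\to0$. For $K_n\to\infty$, put
\[
\Gamma_n=\Omega_{K_n}\cap\{|A_n-U|\le\eta_n\},\qquad G_n=\Gamma_n\cap\Omega_{K_0}.
\]
Then $\one_{\Gamma_n}\to\one_{\{\vr>0\}}$ in measure. Hence the integrals of $E(U)$, $E(V)$ and $E(A_n)$ over $\Omega\setminus\Gamma_n$ tend to zero. On $\Gamma_n$, replace the entropy $S_n$ of $A_n$ by $\max\{S_n,S\}$. This preserves $|A_n-U|\le\eta_n$, and a flow from the new state is also a flow from the old one.

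Proposition \ref{PC}(b) gives flows, of some durations $\tau_n\to0$, realising
\begin{equation}\label{fill}
\ep_n\one_{G_n}\Xi\go U\one_{\Omega\setminus\Gamma_n}+N_n\quad\mbox{at level }0.
\end{equation}
Define $V_n$ by
\[
A_n=2c\,U^*\one_{\Gamma_n}+c\,\ep_n\one_{G_n}\Xi+(1-3c)V_n.
\]
The entropy component of $V_n$ is non--negative. We have $V_n-V=O(\eta_n)$ on $\Gamma_n\setminus G_n$, and $V_n-V=O(\eta_n+\ep_n)$ on $G_n$. On each $\Omega_K$, the state $V$ ranges in a compact subset of $\{\vr>0\}$. So, if $K_n\to\infty$ slowly enough in terms of $\eta_n$, then $V_n$ is a state for large $n$ and $\sup_{\Gamma_n}|E(V_n)-E(V)|\to0$. Thus $V_n\Eto V$.

\emph{2. Time reversal.} A free flow of duration $\tau_n/2$ leads from $U^*\one_{\Gamma_n}$ to a state $Y_n$. By \eqref{free}, $Y_n\Eto U^*$. Let $R_n$ be $Y_n$ with its momentum tripled. Then
\[
Y_n=\tfrac12Y_n^*+\tfrac12R_n.
\]
During the second half of the time interval, let $Y_n^*$ retrace the first flow, and let $R_n$ flow freely. We obtain
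\begin{equation}\label{echo}
U^*\one_{\Gamma_n}\go\tfrac12U\one_{\Gamma_n}+\tfrac12R_n^+\quad\mbox{at level }5\sE(U),\qquad R_n^+\Eto(\vr,-3\vm,S).
\end{equation}

\emph{3. Recombination.} Mix \eqref{echo}, \eqref{fill} and a free flow from $V_n$, with the weights $2c$, $c$ and $1-3c$. By \eqref{lev}, this leads at level $e$ from $A_n$ to
\[
cU+\big[cR_n^++cN_n+(1-3c)V_n^+\big].
\]
By \eqref{free} and Lemma \ref{LE}, the bracket converges in energy to $c(\vr,-3\vm,S)+U-2cU^*=(1-c)U$.
\end{proof}

\subsection{Recovery of an arbitrary solution}

\begin{Theorem}[{\bf Stability of the solution set}]\label{T1}
Let $z_n\to z$ in $X_D$ and $\liminf\cD(z_n)>0$.

Then for every $W\in\cU[z]$ there are $W_n\in\cU[z_n]$ with $W_n\Eto W$. In particular, $\cU[z_n]\to\cU[z]$ in the sense of Mosco in $L^q_\omega$.
\end{Theorem}

\begin{proof}
Write $z_n=(U_n,\cE_n)$ and $z=(U,\cE)$. Fix $e$ with $\limsup\sE(U_n)<e<\cE$. By Lemma \ref{LE}(a), it suffices to prove that
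\[
\Delta_n=\inf_{W'\in\cU[z_n]}\Big(\|W'-W\|_{L^q_\omega}+\max\{\cF_E(W')-\cF_E(W),0\}\Big)\to0.
\]
For this we may pass to a subsequence of any given subsequence. Proposition \ref{PH} and repeated use of Proposition \ref{PE} give, at level $e$ and with one fixed $c$,
\[
U_n\go A_n^0,\qquad A_n^j\go cU+(1-c)A_n^{j+1},\qquad A_n^j\Eto U,\qquad j=0,1,\dots
\]

Fix $N$, and let $Z_n^N$ be a global free flow from $A_n^N$. For $j=N-1,\dots,0$, let $Z_n^j$ be the flow from $A_n^j$ to $cU+(1-c)A_n^{j+1}$, continued by the mixture $cW+(1-c)Z_n^{j+1}$. Let $W_n$ be the flow from $U_n$ to $A_n^0$, continued by $Z_n^0$. By induction, its energy is at most
\[
\cE-(1-c)^N(\cE-e)+o(1).
\]
Hence $W_n\in\cU[z_n]$ for large $n$. Outside an initial time interval of vanishing length,
\[
W_n(t)=\sum_{j=0}^{N-1}c(1-c)^jW(t-t_{n,j})+(1-c)^NZ_n^N(t-t_{n,N-1}),
\]
where $t_{n,j}\to0$. Continuity of translations and convexity of $E$ give $\limsup\Delta_n\le C(1-c)^N$, with $C$ independent of $N$. Now let $N\to\infty$.

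The other half of Mosco convergence is the weak sequential stability.
\end{proof}

\section{Properties of the selected solutions}

\subsection{Continuity of the one-step selection}

\begin{Theorem}[{\bf Continuous dependence}]\label{T2}
Let $0<\lambda\le1$, let $z_n=(U_n,\cE_n)\to z=(U,\cE)$ in $X_D$, and let $W_n=\cU_\lambda(z_n)$.

Then the following holds:
\begin{itemize}
\item[(a)] If $\liminf\cD(z_n)>0$, then $W_n\Eto\cU_\lambda(z)$.
\item[(b)] More generally, let $\tau\ge0$ and $W_n(\tau)\wto V$, and suppose that
\begin{equation}\label{hyp}
\liminf_{n\to\infty}\Big[\cD(W_n(\tau),\cE_n)+\sS(W_n(\tau))-\sS(U_n)\Big]>0.
\end{equation}
Then $W_n(\tau+\cdot)\Eto\cU_\lambda(V,\cE)$.
\end{itemize}
\end{Theorem}

Part (b) allows data with zero defect. Once the selected solutions have produced a fixed amount of entropy, they are strongly precompact on the remaining time interval, and their limits are selected solutions there.

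\begin{proof}
Part (a) is the case $\tau=0$ of (b). Let $\cF^n$ and $\cF$ be the functionals \eqref{sel} for $z_n$ and $z$. Their coefficients converge.

Let $W_n'$ be the reversible solution associated with $W_n$ by Lemma \ref{LR}. For $0<b<1$, put $\widehat W_n=(1-b)W_n+bW_n'$. This solution differs from $W_n$ only in having smaller entropy, and
\[
\sS(W_n(t))-\sS(\widehat W_n(t))=b\big[\sS(W_n(t))-\sS(U_n)\big]\le Cb.
\]
By \eqref{e3} and \eqref{hyp}, $\liminf\cD(\widehat W_n(\tau),\cE_n)>0$. Along a subsequence of any given subsequence, $\widehat W_n(\tau)\wto\widehat V$. The state $\widehat V$ differs from $V$ only in having smaller entropy, so $\cU[V,\cE]\subset\cU[\widehat V,\cE]$.

Let $B\in\cU[V,\cE]$. Theorem \ref{T1} gives $B_n\in\cU[\widehat W_n(\tau),\cE_n]$ with $B_n\Eto B$. The concatenation of $\widehat W_n|_{[0,\tau]}$ and $B_n$ belongs to $\cU[z_n]$. Comparing it with the minimiser $W_n$, we get
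\[
\cF^n(W_n(\tau+\cdot))\le\cF^n(B_n)+Cb\exp(\tau).
\]
Since $B$, $b$ and the given subsequence are arbitrary,
\begin{equation}\label{ls}
\limsup_{n\to\infty}\cF(W_n(\tau+\cdot))\le\min_{\cU[V,\cE]}\cF.
\end{equation}
Every weak cluster point of $W_n(\tau+\cdot)$ lies in $\cU[V,\cE]$. By \eqref{ls} and lower semi-continuity, it is the unique minimiser $\cU_\lambda(V,\cE)$. As $\cF_S$ is weakly continuous and $\lambda>0$, the values of $\cF_E$ converge as well. Lemma \ref{LE}(a) completes the proof.
\end{proof}

In \cite{FL}, the selection is approximated by abstract continuous maps, almost surely with respect to a given measure. We can now approximate it at every point by explicit ones.

\begin{Corollary}\label{C1}
Let $0<\lambda\le1$. For every $\delta>0$, the map $(U,\cE)\mapsto\cU_\lambda(U,\cE+\delta)$ is continuous from the whole of $X_D$ to $L^q_\omega$. Moreover,
\[
\cU_\lambda(U,\cE+\delta)\Eto\cU_\lambda(U,\cE)\quad\mbox{as }\delta\to0,\quad\mbox{for every }(U,\cE)\in X_D.
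\]
Consequently, $\cU_\lambda$ is continuous at every point of a dense $G_\delta$ subset of $X_D$. The same holds for its restriction to $X_0$.
\end{Corollary}

\begin{proof}
Continuity follows from Theorem \ref{T2}(a). The inclusion $\cU[U,\cE]\subset\cU[U,\cE+\delta]$ gives the analogue of \eqref{ls} as $\delta\to0$, and convergence follows as above. By Baire's theorem \cite[Theorem 24.14]{Ke}, a pointwise limit of continuous maps from a Polish space to a separable metric space has a dense $G_\delta$ set of continuity points. Finally, $X_0=\bigcap_j\{\cD<1/j\}$ is a $G_\delta$ subset of $X_D$, hence Polish.
\end{proof}

\subsection{The two-step selection}

Following \cite{FL}, we call $W\in\cU[U,\cE]$ a \emph{weak solution} if $\sE(W(t))=\cE$ for a.a.\ $t>0$.

\begin{Theorem}[{\bf Stability of the two-step selection}]\label{T3}
Let $\delta>0$.

Then the following holds:
\begin{itemize}
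\item[(a)] The function $z\mapsto\max_{\cU[z]}\cF_S$ is continuous on $X_\delta$. If $z_n\to z$ in $X_\delta$ and $W_n\in\cU_S[z_n]$, then all weak cluster points of $W_n$ lie in $\cU_S[z]$.
\item[(b)] If, in addition, $\cU_{ES}(z)$ is a weak solution, then $W_n\Eto\cU_{ES}(z)$.
\item[(c)] For every $z\in X_D$, $\cU_\lambda(z)\Eto\cU_{ES}(z)$ as $\lambda\to0$. Consequently, $\cU_{ES}:X_\delta\to L^q_\omega$ is continuous at every point of a dense $G_\delta$ subset of $X_\delta$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) The maximum is u.s.c.\ on $X_D$ by weak sequential stability, and l.s.c.\ on $X_\delta$ by Theorem \ref{T1}. The second assertion follows because $\cF_S$ is weakly continuous.

(b) Here the minimum of $\cF_E$ over $\cU_S[z]$ equals its upper bound $\cE$. By strict convexity, $\cU_S[z]$ is a singleton. Hence $W_n\wto\cU_{ES}(z)$ by (a). Since $\cF_E(W_n)\le\cE_n\to\cE$, Lemma \ref{LE}(a) applies.

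(c) Put $W^\lambda=\cU_\lambda(z)$. The extremal properties of $W^0$ and $W^\lambda$ give
\[
0\le\cF_S(W^0)-\cF_S(W^\lambda)\le\frac\lambda{\Ov\vt}\big(\cF_E(W^0)-\cF_E(W^\lambda)\big).
\]
So any weak cluster point of $W^\lambda$ lies in $\cU_S[z]$ and has $\cF_E\le\cF_E(W^0)$. It therefore equals $W^0$. We conclude by Lemma \ref{LE}(a), Theorem \ref{T2}(a) and Baire's theorem.
\end{proof}

\subsection{Energy defect for large times}

The energy defect of the selected solution tends to zero for $\lambda=0$ by \cite{FL}, and for $\lambda=1$ by \cite{F1}. Both proofs convert the defect into heat, as in \cite{FLY}. The same device gives an integral bound for the whole family.

\begin{Proposition}\label{Pdef}
Let $0\le\lambda\le1$, $W=\cU_\lambda(U_0,\cE)$, $\cD(t)=\cE-\sE(W(t))$ and $\sS(t)=\sS(W(t))$.

Then $\cD(t)\to0$ as $t\to\infty$, and
\[
\int_0^\infty\Big((1-\lambda)\cD+\frac{\cD^2}{2\cE}\Big)\dt\le\Ov\vt\,\big(\sS(\infty)-\sS(0)\big)<\infty.
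\]
\end{Proposition}

\begin{proof}
Put $g=\sS+\lambda\cD/\Ov\vt$ and $v(t)=\int_t^\infty\exp(t-s)g(s)\,\D s$. The solution $W$ maximises $v(t)$ among all continuations of $W|_{[0,t]}$. Add a constant multiple of $\vr(t)$ to $S(t)$ so that the defect vanishes. This multiplies the pressure by a factor of at least $\cE/(\cE-\cD(t))$. Continuing from the heated state, we find
\[
v(t)\ge\sS(t)+c_v\sM(U_0)\log\frac{\cE}{\cE-\cD(t)}\ge\sS(t)+\frac1{\Ov\vt}\Big(\cD(t)+\frac{\cD(t)^2}{2\cE}\Big).
\]
Since $v'=v-g$, we get $\Ov\vt v'\ge(1-\lambda)\cD+\cD^2/(2\cE)$. As $v$ is bounded, $\cD\in L^2(0,\infty)$, and therefore $v(t)\to\sS(\infty)$. Together with $v(0)\ge\sS(0)$, this gives the integral bound. Finally, $\cD\le\Ov\vt(v-\sS)\to0$.
\end{proof}

\section{Failure of continuity without turbulent energy}

Fix $\Ov p>2^\gamma p_0$. For $\vr\in[1,2]$, let $Q(\vr)\in\mathcal O$ be the value with density $\vr$, zero momentum and pressure $\Ov p$. Put $\cE=c_v\Ov p\,|\Omega|$. Then $(Q(\vr_0),\cE)\in X_0$ for every measurable $\vr_0:\Omega\to[1,2]$, and $Q(\vr_0)$ is a stationary solution. We need a simple case of weak--strong uniqueness, cf.\ \cite{BF,FLMS}.

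\begin{Lemma}\label{LW}
If $\vr_0\in C^1(\Ov\Omega;[1,2])$, then $\cU[Q(\vr_0),\cE]$ contains only the stationary solution.
\end{Lemma}

\begin{proof}
Let $\mu$, $\vt>0$ and $s$ be the values of $\partial_\vr E$, $\partial_SE$ and $S/\vr$ at $Q(\vr_0)$. The pressure is constant, so $\Grad\mu+s\Grad\vt=0$. The relative energy is $\mathcal R=E(\widetilde U)-\mu\tvr-\vt\tS+\Ov p\ge0$. Testing \eqref{d1} by $\mu$ and \eqref{d3} by $\vt$, and using \eqref{d4}, we get
\[
\int_\Omega\langle\mathcal R\rangle(\tau)\dx\le-\int_0^\tau\!\!\int_\Omega\big\langle(\tS/\tvr-s)\tvm\big\rangle\cdot\Grad\vt\dx\dt.
\]
We have $|(\tS/\tvr-s)\tvm|\le C\mathcal R$. Near $Q(\vr_0)$, this holds because the Hessian of $E$ is positive definite. Elsewhere, it follows from \eqref{e1} and $1+E\le C\mathcal R$. Gronwall's lemma gives $\langle\mathcal R\rangle=0$.
\end{proof}

\begin{Theorem}[{\bf Discontinuity}]\label{T4}
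In every dimension $d=1,2,3$, the following holds:
\begin{itemize}
\item[(a)] No map $z\mapsto W(z)\in\cU[z]$ is continuous from $X_D$ to $L^q_\omega$.
\item[(b)] There are uniformly bounded data $z_n,z\in X_0$, with densities in $[1,2]$, whose states converge a.e.\ and in energy, such that $\cU_\lambda(z_n)$ does not converge weakly to $\cU_\lambda(z)$ for any $\lambda\in[0,1]$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) The data $\big(Q(\frac32+\frac12\sin nx_1),\cE\big)$ converge in $X_D$. By Lemma \ref{LW}, their solutions are stationary, so they do not converge strongly.

(b) For states with $(U,\cE)\in X_D$, put
\[
\Sigma(U)=\max_{\cU[U,\cE]}\cF_S-\sS(U).
\]
This function is weakly u.s.c. By Theorem \ref{T3}(a), it is continuous along weakly convergent sequences whose defects are bounded away from zero. The constant state $U^0=\frac12(Q(1)+Q(2))$ has $\kappa=c_v\Ov p-E(U^0)>0$. Heating it shows that $\Sigma(U^0)>0$.

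Choose open sets $\Omega=O_0\supset O_1\supset\cdots$ with $0<|O_j|\to0$. We construct states $U^j$ that equal $U^0$ on $O_j$, take values in $\{Q(1),Q(2)\}$ elsewhere, and satisfy $\Sigma(U^j)>\frac12\Sigma(U^0)$. Given $U^j$, replace it on $O_j\setminus O_{j+1}$ by alternating layers of $Q(1)$ and $Q(2)$ of width $1/k$. As $k\to\infty$, these states converge weakly to $U^j$. Their defect equals $\kappa|O_{j+1}|$ for every $k$. Hence $\Sigma$ is continuous along them, and a large $k$ gives $U^{j+1}$.

The states $U^j$ converge a.e.\ to $Q(\vr_0)$ for some $\vr_0:\Omega\to\{1,2\}$. By upper semi-continuity, $\Sigma(Q(\vr_0))>0$. So, for $z=(Q(\vr_0),\cE)$, some solution has larger $\cF_S$ than the stationary one, and its $\cF_E$ is not larger. Consequently, no $\cU_\lambda(z)$ is the stationary solution.

Now take smooth $\vr_{0,n}\to\vr_0$ a.e., with values in $[1,2]$, and put $z_n=(Q(\vr_{0,n}),\cE)$. By Lemma \ref{LW}, $\cU_\lambda(z_n)=Q(\vr_{0,n})\to Q(\vr_0)\ne\cU_\lambda(z)$.
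\end{proof}

\section{Conclusion}

With any fixed positive lower bound on the initial turbulent energy, the one-step selection of \cite{FL} makes the Euler system well posed in the sense of Hadamard. The solution exists globally, is unique, and depends continuously on the data, even from the weak to the strong topology. Produced entropy has the same stabilising effect. By Theorem \ref{T4}, these hypotheses cannot be omitted, and neither selection of \cite{FL} is continuous on the whole data space.

Two questions remain open. Our argument gives no explicit modulus of continuity. We also do not know whether the two-step selection is continuous at \emph{every} point of $X_\delta$. By Theorem \ref{T3}, its possible discontinuities there form a meagre set of data with truly turbulent selected solutions. Its weak continuity on $X_\delta$ can fail only where the entropy maximiser is not unique.

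\begin{thebibliography}{99}
\small

\bibitem{BFH} D.~Breit, E.~Feireisl, and M.~Hofmanov\'a. Dissipative solutions and semiflow selection for the complete Euler system. \emph{Comm. Math. Phys.}, 376:1471--1497, 2020.

\bibitem{BF} J.~B\v rezina and E.~Feireisl. Measure-valued solutions to the complete Euler system. \emph{J. Math. Soc. Japan}, 70:1227--1245, 2018.

\bibitem{EL} T.~Eiter and R.~Lasarzik. Existence of energy-variational solutions to hyperbolic conservation laws. \emph{Calc. Var. Partial Differential Equations}, 63, 2024.

\bibitem{F1} E.~Feireisl. Statistical solutions to the Euler system of gas dynamics. arXiv:2602.02205, 2026.

\bibitem{F2} E.~Feireisl. The Euler system of gas dynamics. arXiv:2603.29619, 2026.

\bibitem{FJL} E.~Feireisl, A.~J\"ungel, and M.~Luk\'a\v cov\'a-Medvi\v dov\'a. Maximal dissipation and well-posedness of the Euler system of gas dynamics. arXiv:2501.05134, 2025.

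\bibitem{FKKM} E.~Feireisl, C.~Klingenberg, O.~Kreml, and S.~Markfelder. On oscillatory solutions to the complete Euler system. \emph{J. Differential Equations}, 269:1521--1543, 2020.

\bibitem{FL} E.~Feireisl and M.~Luk\'a\v cov\'a-Medvi\v dov\'a. Well-posedness of the Euler system of gas dynamics. arXiv:2512.18267, 2025.

\bibitem{FLMS} E.~Feireisl, M.~Luk\'a\v cov\'a-Medvi\v dov\'a, H.~Mizerov\'a, and B.~She. \emph{Numerical Analysis of Compressible Fluid Flows}. Springer, Cham, 2021.

\bibitem{FLY} E.~Feireisl, M.~Luk\'a\v cov\'a-Medvi\v dov\'a, and C.~Yu. Oscillatory approximations and maximum entropy principle for the Euler system of gas dynamics. arXiv:2505.02070, 2025.

\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame, and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.}, 76:110--125, 1988.

\bibitem{Ke} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, New York, 1995.

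\bibitem{KMW} C.~Klingenberg, S.~Markfelder, and E.~Wiedemann. Maximal turbulence as a selection criterion for measure-valued solutions. arXiv:2503.20343, 2025.

\bibitem{La1} R.~Lasarzik. Maximal dissipative solutions for incompressible fluid dynamics. arXiv:2001.01512, 2020.

\bibitem{La2} R.~Lasarzik. On the existence of weak solutions in the context of multidimensional incompressible fluid dynamics. arXiv:2104.09901, 2021.

\bibitem{Te} R.~Temam. \emph{Mathematical Problems in Plasticity}. Gauthier-Villars, Paris, 1985.

\bibitem{Vi} A.~Visintin. Strong convergence results related to strict convexity. \emph{Comm. Partial Differential Equations}, 9:439--466, 1984.

\end{thebibliography}

\end{document}
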